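\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
{\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
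\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\J}{\mathrm{J}}

\title{On the number of singular points\\ of exceptional rigid local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a rigid local system on the punctured Riemann sphere with Zariski dense monodromy in $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$ has at most $4$, $5$, $6$, $6$ or $6$ singular points, respectively, and that each bound is attained. For the last four groups the extremal local systems are new. They are quasi-unipotent, so that F\ae rgeman's theorem on Simpson's rigidity conjecture applies to them.
\end{abstract}

\section*{Introduction}

Let $G$ be a simple algebraic group over $\CC$ and let $X=\PP^1\setminus\{x_1,\dots,x_r\}$. A $G$-local system on $X$ is given by a homomorphism $\rho:\pi_1(X)\to G$. It is \emph{$G$-rigid} if the conjugates of $\rho$ form an open set among the homomorphisms with the same local conjugacy classes. It is \emph{quasi-unipotent} if each local monodromy has a unipotent power. We call $x_i$ a \emph{singular point} if the local monodromy at $x_i$ is not central.

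The interest in these objects comes largely from Simpson's conjecture \cite{Si}, which in our setting reads as follows.

\medskip
\noindent{\bf Rigidity Conjecture:} A quasi-unipotent $G$-rigid local system with Zariski dense monodromy is \emph{motivic}: in every representation of $G$, it occurs in the cohomology of a smooth family of varieties over a dense open subset of $X$.
\medskip

For $\GL_n$, Katz \cite{Ka} constructed all irreducible rigid local systems by middle convolution and deduced the conjecture. F\ae rgeman \cite{Fa} has since treated the conjecture for all reductive groups, by the geometric Langlands correspondence. His theorem takes the rigid local system as given. It does not say which rigid local systems exist, and for exceptional groups little is known about this.

Dettweiler and Reiter found $G_2$-rigid local systems with three singular points in \cite{DR10}. In \cite[Thm.~1]{DR06} they found one with four singular points, which has dense monodromy, is motivic, and is not $\GL_7$-rigid. They later classified the $G_2$-local systems which are $\SO_7$-rigid \cite{DR14}. For larger groups there are the examples of Yun \cite{Yu} for $E_7$ and $E_8$, of Guralnick and Malle \cite{GM} for $E_8$, and of Guralnick, L\"ubeck and Yu \cite{GLY} for $F_4$. All of these have three singular points. Motivic local systems with monodromy $E_6$ were obtained by Kr\"amer, Litt and Maculan \cite{KLM} from cubic threefolds, without the use of rigidity.

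We extend the theorem of \cite{DR06} to all exceptional groups, with the largest possible number of singular points. In the following table, $u$ and $w$ stand for long root elements, $\sigma$ for an involution with centralizer of type $B_4$, and $s$ for a semisimple element. In the $E_6$ row, $s$ and $w$ commute.
\[
\begin{array}{c|c|l|l}
G&r(G)&\text{local monodromies}&\text{centralizer of }s\\ \hline
G_2&4&\text{as in \cite[Thm.~1]{DR06}}&\\
F_4&5&u,\ u,\ u,\ \sigma,\ s&A_2\tilde A_1T_1\\
E_6&6&u,\ u,\ u,\ u,\ u,\ sw&D_5T_1\\
E_7&6&u,\ u,\ u,\ u,\ u,\ s&A_5T_2\\
E_8&6&u,\ u,\ u,\ u,\ u,\ s&A_5A_1A_1T_1
\end{array}
\]

\noindent{\bf Theorem 1:} {\it Let $G$ be a simply connected simple group of exceptional type.
\begin{enumerate}
\item For any $r(G)$ distinct points of $\PP^1$ there is a quasi-unipotent $G$-rigid local system $\HHH_G$ on their complement with the local monodromies in the table. For $G\neq G_2$ there are infinitely many choices of the class of $s$.
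\item The monodromy of $\HHH_G$ is Zariski dense in $G$.
\item $\HHH_G$ is not $\GL(V)$-rigid, where $V$ is a nontrivial $G$-module of least dimension.
\item A $G$-rigid local system with Zariski dense monodromy, quasi-unipotent or not, has at most $r(G)$ singular points.
\end{enumerate}}

For $G_2$, parts (i)--(iii) are due to Dettweiler and Reiter. The main theorem of \cite{Fa} states that an irreducible rigid $G$-local system on a smooth complex curve is motivic if it is quasi-unipotent and its abelianization has finite order. By (i) and (ii) it applies to $\HHH_G$:

\medskip
\noindent{\bf Corollary 2:} {\it Granting the main theorem of {\rm\cite{Fa}}, every $\HHH_G$ is motivic.}
\medskip

We state this separately because the arXiv version of \cite{Fa} uses results announced there as forthcoming. Theorem~1 does not depend on it.

The proof occupies Section~\ref{proof}. For $F_4$ we start from a triple in the subgroup $G_2\times\mathrm{PGL}_2$ and split one entry into three root elements. For $E_6$, $E_7$ and $E_8$ we use one and the same quadruple of root elements. Its product lies in $\SL_3\times\SL_3$, and we complete it by means of a triple in $\SL_3$, $\Spin_6$ or $\Spin_7$. Part (iv) is a count of dimensions, except that this count allows seven singular points for $E_8$. To exclude them, we use the braid action to find two local monodromies whose merging puts the tuple into a maximal Levi subgroup, and we compare the weights of the centre of that subgroup. (Singular points are also merged in \cite{LLL}, to bound their number for finite braid orbits in rank two.) No computer calculation is used.

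\section{Preliminaries}

\subsection{Dense tuples and the dimension formula.}
Let $G$ be simple, with Lie algebra $\fg$. We normalize the invariant form so that long roots have norm $2$, and regard cocharacters as elements of $\fg$. A \emph{root element} is a nontrivial element of a long root subgroup $U_\alpha$. We put $\SL_2(\alpha)=\langle U_\alpha,U_{-\alpha}\rangle$ and write $d(g)$ for the dimension of the conjugacy class of $g$.

A \emph{tuple} is a sequence $\g=(g_1,\dots,g_r)$ in $G$ with $g_1\cdots g_r=1$. Conjugacy classes of tuples correspond to $G$-local systems on $X$. A tuple is \emph{dense} if it generates a Zariski dense subgroup. We write $\fc(\,\cdot\,)$ for the common centralizer in $\fg$ of a collection of elements. The braid moves $(g_i,g_{i+1})\mapsto(g_ig_{i+1}g_i^{-1},g_i)$ permute the conjugacy classes of the entries and preserve the group they generate.

The following facts go back to Weil \cite{We} and Scott \cite{Sc}.

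\begin{prop}\label{dim}
Let $\g$ be a tuple and $\fc=\fc(\g)$.
\begin{enumerate}
\item One has $\sum d(g_i)\geq 2(\dim G-\dim\fc)$. If equality holds, there is an exact sequence of $\fc$-modules
\[
0\to\fg/\fc\to\bigoplus_i(g_i-1)\fg\to\fc^\perp\to0 .
\]
\item If $\fc=0$, then $\g$ is rigid if and only if $\sum d(g_i)=2\dim G$.
\item Fix the classes of $g_1,\dots,g_{r-1}$. The elements $g_r$ occurring in tuples with $\fc=0$ form an open subset of $G$. If $g_1$ is a root element, so do those occurring in dense tuples.
\end{enumerate}
\end{prop}

\begin{proof}
The map $a\mapsto((g_i-1)a)_i$ has kernel $\fc$. The map $(a_i)\mapsto\sum g_1\cdots g_{i-1}a_i$ has image $\fc^\perp$, and the composite is zero. This gives (i). The second map is the differential of the multiplication map on the product of the classes. So if $\fc=0$, the fibre over $1$ is smooth at $\g$ of dimension $\sum d(g_i)-\dim G$, while the orbit of $\g$ has dimension $\dim G$. This gives (ii).

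In the same way, the product of the first $r-1$ entries is a smooth, hence open, map on the open set where $\fc=0$. A group containing a root element is dense exactly when it is irreducible on $\fg$, which is an open condition. This gives (iii).
\end{proof}

\subsection{Some tuples in classical groups.}
The first lemma is Levelt's construction of hypergeometric groups, see \cite[\S3, \S6]{BH}.

\begin{lem}\label{hyp}
Let $a,b\in\SL_n$ be regular elements without a common eigenvalue. There is a transvection $u$ such that $au$ is conjugate to $b$ and $\langle a,u\rangle$ is irreducible. If both spectra are stable under inversion, this group preserves a symplectic form.
\end{lem}

Suppose that the eigenvalues of $a$ generate a torsion free group. Then the closure of $\langle a,u\rangle$ is connected, and, being irreducible with a transvection, it is $\SL_n$ or $\Sp_n$.

From now on $x\in\CC^\times$ is not a root of unity, and $\J(n)$ is a unipotent Jordan block of length $n$. The next lemma describes a Jordan--Pochhammer group.

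\begin{lem}\label{three}
The element $\diag(x,x,x^{-2})$ is a product of three transvections which generate a dense subgroup of $\SL_3$.
\end{lem}

\begin{proof}
Let $R=R_-+R_+$ be the $3\times3$ matrix with entries $1-x$ below, $0$ on, and $(1-x)/x$ above the diagonal. Let $t_i-1$ have the same $i$-th row as $R$, and zeros elsewhere. Then $t_1t_2t_3=(1-R_+)^{-1}(1+R_-)$, so $t_1t_2t_3-x$ has rank one, and the product has the required class. The matrix $R$ is invertible and has no zero off the diagonal. Hence the $t_i$ generate an irreducible group, whose closure is $\SL_3$.
\end{proof}

The last triple is obtained from one in $\SO_5$. The operation that we use plays the role of the double middle convolution $M_\phi$ of \cite{DR14}.

\begin{lem}\label{seven}
There are $a\in\SO_7$ of Jordan form $(x\J(3),x^{-1}\J(3),1)$ and a root element $u\in\SO_7$ such that $\langle a,u\rangle$ is dense and $au$ is conjugate to $\diag(x,-x,-x,1,-x^{-1},-x^{-1},x^{-1})$.
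\end{lem}

\begin{proof}
Consider data $(W,a,\iota,\pi)$ with $a\in\GL(W)$, $\iota:\CC^2\to W$, $\pi:W\to\CC^2$ and $\pi\iota=0$. Put $u=1+\iota\pi$ and
\[
M(\lambda)=1-\pi(\lambda-a)^{-1}a\iota,\qquad\text{so that}\qquad M(\lambda)^{-1}=1+\pi(\lambda-au)^{-1}a\iota .
\]
The datum is \emph{minimal} if the image of $\iota$ generates $W$ under $a$ and $\ker\pi$ contains no nonzero $a$-stable subspace. We use two facts from realization theory \cite[\S\S7.1--7.2]{GLR}. First, every rational $2\times2$ matrix with $M(0)=M(\infty)=1$ comes from a minimal datum, which is unique up to unique isomorphism. Second, let $(k_1,k_2)$ be the exponents of the local Smith form of $M$ at $\mu$. Then the Jordan blocks with eigenvalue $\mu$ have lengths $|k_i|$, taken over the $k_i<0$ for $a$, and over the $k_i>0$ for $au$.

For a minimal datum, $\langle a,u\rangle$ is irreducible with $u-1$ of rank two if and only if no line of $\CC^2$ is stable under all $M(\lambda)$. Indeed, a stable line $\ell$ gives the invariant subspace $\sum a^n\iota\ell$, and an invariant subspace $W'$ gives the stable subspace $\pi W'$. Such a pair is orthogonal if and only if
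\[
M(1/\lambda)^T=\epsilon^{-1}M(\lambda)\epsilon,\qquad \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
For this equation says that the dual datum $(W^*,a^{-T},-\pi^T\epsilon^{-1},\epsilon\iota^T)$ has the same matrix $M$, and the resulting isomorphism $W\to W^*$ is symmetric by uniqueness. Both conditions are preserved when $M$ is multiplied by
\[
f(\lambda)=\frac{(\lambda+x)(\lambda+x^{-1})}{(\lambda-x)(\lambda-x^{-1})}=f(1/\lambda).
\]

Apply Lemma~\ref{hyp} to the Jordan form $(x,x^{-1},\J(2))$ and its negative, and pass from $\Sp_4$ to $\SO_5$. This gives an irreducible orthogonal pair $(a_0,u_0)$ with $u_0$ a root element. Both $a_0$ and $a_0u_0$ have Jordan form $(x\J(2),x^{-1}\J(2),1)$. So its matrix $M_0$ has exponents $(-2,2)$ at $x^{\pm1}$ and $(-1,1)$ at $1$. Then $fM_0$ has exponents $(-3,1)$ at $x^{\pm1}$, $(1,1)$ at $-x^{\pm1}$ and $(-1,1)$ at $1$. It therefore gives an irreducible pair $(a,u)$ in $\SO_7$ with the stated Jordan forms.

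The closure of $\langle a,u\rangle$ is connected and irreducible, so it is $\SO_7$ or lies in a subgroup $G_2$. The eigenvalues of $a$ exclude the second possibility.
\end{proof}

\subsection{Merging two local monodromies.}\label{merging}
This subsection is needed only for part (iv) of the theorem. Let $k\subset\CC$ be a countable algebraically closed field. We consider a rigid tuple $\g$ with $\fc(\g)=0$ and $r\geq4$, such that $g_1,\dots,g_{r-1}$ are conjugate to elements of $G(k)$ and
\[
g_r=\lambda(y)\,w,\qquad y\notin k .
\]
Here $\lambda$ is a nontrivial cocharacter and $w$ is a unipotent element centralizing it.

\begin{lem}\label{move}
After braid moves on the first $r-1$ entries, there is $Y\in\fc(g_3,\dots,g_r)$ with $(Y,\lambda)\neq0$. The semisimple part of $g_1g_2$ is then not conjugate to an element of $G(k)$.
\end{lem}

\begin{proof}
The centralizer $Z$ of $g_r$ lies in that of $\lambda$. So it has a character $\chi$ whose differential is a nonzero multiple of $(\,\cdot\,,\lambda)$. Passing to a power, we may assume that $\chi$ is trivial on the finite centralizer of $\g$.

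The tuples with $\fc=0$, with the classes of $\g$ and with last entry $g_r$ are all rigid, so they form finitely many $Z$-orbits. Hence a subgroup $P'$ of finite index in the pure braid group $P$ on $r-1$ strands acts on $\g$ by conjugation with elements of $Z$. Applying $\chi$ to these elements gives a homomorphism $\varphi:P'\to\CC^\times$. The full twist is central in $P$ and acts as conjugation by $g_r^{\pm1}$, and $\chi(g_r)$ has infinite order. Therefore the transfer of $\varphi$ to $P$ takes a value of infinite order on one of the standard generators of $P$.

These generators are conjugate, in the braid group, to the square $b$ of the move on $(g_1,g_2)$. By the formula for the transfer, $\varphi$ has a value of infinite order on some conjugate of a power of $b$. We replace $\g$ by its image under the conjugating braid. Since $b$ fixes $g_3,\dots,g_r$, the character $\chi$ now has infinite image on the centralizer of these elements. This gives $Y$.

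Suppose that the semisimple part of $z=g_1g_2$ is conjugate into $G(k)$. Then so is $z$, since a reductive group has finitely many unipotent classes. We may also take $\lambda$ and $w$ to be defined over $k$. Choose a $k$-derivation $\partial$ of $\CC$ with $\partial y=y$, and put $\delta(g)=(\partial g)g^{-1}\in\fg$. This is a $1$-cocycle. We have $\delta(g_r)=\lambda$, and $\delta(g)\in(g-1)\fg$ whenever $g$ is conjugate into $G(k)$. Apply $\delta$ to $zg_3\cdots g_r=1$ and pair with $Y$, which is fixed by all the factors. The result is $(Y,\lambda)=0$, a contradiction.
\end{proof}

\begin{prop}\label{merge}
Let $G$ be adjoint of type $E_7$ or $E_8$, and let $\g$ satisfy the conclusion of Lemma~\ref{move}. Assume that $g_1$ is a root element and that $g_2$ is one of the following:
\begin{itemize}
\item[\rm(a)] a root element;
\item[\rm(b)] a unipotent element of class $2A_1$ in $E_8$;
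\item[\rm(c)] an element $\omega(s)$ of $E_7$, with $\omega$ a minuscule cocharacter and $1\neq s\in k^\times$.
\end{itemize}
Then, after conjugation, $g_1\in\SL_2(\alpha)$ and $z=g_1g_2=\alpha^\vee(\tau)z_0$ for a root $\alpha$ and some $\tau\notin k$. In case {\rm(a)}, $z_0=1$. In case {\rm(b)}, $z_0$ is a root element centralizing $\SL_2(\alpha)$. In case {\rm(c)}, $z_0=\omega(s)$ with $(\omega,\alpha)=1$.

The tuple $\g'=(z,g_3,\dots,g_r)$ has $\fc(\g')=\CC Y$, where $Y$ is conjugate to a fundamental coweight, $(Y,\alpha)\neq0$ and $(Y,\lambda)\neq0$. Let $L$ be the centralizer of $Y$ in $G$, let $d_L$ denote class dimensions in $L$, and let $I(g)$ be the trace of $(\mathrm{ad}\,Y)^2$ on $(g-1)\fg$. Then
\begin{equation}\label{traces}
\sum_{g\in\g'}I(g)=2\,\mathrm{tr}_\fg(\mathrm{ad}\,Y)^2,\qquad \sum_{g\in\g'}d_L(g)=2(\dim L-1).
\end{equation}
\end{prop}

\begin{proof}
Let $Q$ be the maximal parabolic subgroup attached to $g_2$ by the Jacobson--Morozov theorem in cases (a) and (b), and by $\omega$ in case (c). By the Bruhat decomposition, $Q$ contains a maximal torus $T$ for which $g_1$ lies in a root subgroup $U_{-\alpha}$. The pair $(Q,T)$ grades $\fg$, and the top piece has dimension $1$, $14$ or $27$. We have $g_2=t\exp(E)$ with $E$ in the top piece. Here $t=1$ in cases (a) and (b), and $t=\omega(s)$ in case (c), where $\omega$ is now taken in $T$.

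We claim that the root $\alpha$ occurs in $E$. Suppose not. If $\alpha$ were a nonnegative combination of the roots occurring in $E$, then by comparing degrees the coefficients would have sum at most $1$. This is impossible, since all roots have the same length. So $-\alpha$ and the roots in $E$ lie in an open half space. Then $g_1$ and $g_2$ lie in a Borel subgroup containing $T$, and the semisimple part of $z$ is conjugate to $t$. This contradicts Lemma~\ref{move}.

The other roots $\gamma$ of the top piece have $(\gamma,\alpha)\in\{0,1\}$. If $(\gamma,\alpha)=1$, we remove the $\gamma$-component of $E$ by conjugating with $U_{\gamma-\alpha}$, which centralizes $g_1$ and $t$. In case (b) there is just one $\gamma$ with $(\gamma,\alpha)=0$, and its component gives $z_0$. In case (c) we remove the components with $(\gamma,\alpha)=0$ by conjugating with the groups $U_\gamma$. Now $z\in\SL_2(\alpha)z_0$. We put $z$ in triangular form by $\SL_2(\alpha)$. Its diagonal parameter $\tau$ is not in $k$, by Lemma~\ref{move}, so we can reach the form $\alpha^\vee(\tau)z_0$.

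As $\tau$ is transcendental over $k$, we have $\fc(z)=\CC\alpha\oplus\fc_1$, where $\fc_1$ is the centralizer of $\SL_2(\alpha)$ and $z_0$. Since $\fc_1\cap\fc(\g')\subset\fc(\g)=0$, it follows that $\fc(\g')=\CC Y$ and $(Y,\alpha)\neq0$. The corresponding connected group has the nontrivial character $\chi$, so it is a torus. The centre of $L$ centralizes $\g'$ and thus has dimension one. So we can scale $Y$ to be conjugate to a fundamental coweight.

Finally, $d(z)$ is $66$ or $114$ in case (a), $148$ in case (b), and $86$ in case (c). In each case $d(z)=d(g_1)+d(g_2)-2$. So equality holds for $\g'$ in Proposition~\ref{dim}(i). In the exact sequence, take the trace of $(\mathrm{ad}\,Y)^2$ and the dimension of the kernel of $\mathrm{ad}\,Y$. This gives \eqref{traces}.
\end{proof}

\section{The proof of Theorem 1}\label{proof}

Let $\xi,p\in\CC^\times$ be multiplicatively independent, and put $x=\xi^2$. We shall use several times that the orthogonal complement $\fm$ of a proper semisimple subalgebra generates $\fg$, because $\fm+[\fm,\fm]$ is an ideal.

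\subsection{Construction for $F_4$.}\label{F4}
The group $F_4$ contains $G_2\times S$ with $S\simeq\mathrm{PGL}_2$, and
\[
\fg=\Lie(G_2)\oplus\fs\oplus(V_7\otimes V_5),\qquad\fs=\Lie(S),
\]
where $V_7$ and $V_5$ are the irreducible modules of these dimensions \cite{Dy}. Let $\mu$ be the coroot of a long root of $G_2$. Its weights on $V_7$ are $1,0,-1$ with multiplicities $2,3,2$, and those on $\Lie(G_2)$ are $2,\dots,-2$ with multiplicities $1,4,4,4,1$. Let $\eta$ be the cocharacter of $S$ with weights $2,\dots,-2$ on $V_5$.

In the grading of $\fg$ by $\mu+\eta$, the pieces $\fg(0),\dots,\fg(3)$ have dimensions $12,12,6,2$. The Killing form is $18(\,\cdot\,,\cdot\,)$, so $\mu+\eta$ has norm $6$. By the Cauchy--Schwarz inequality, the two roots of $\fg(3)$ are long and their sum is $\mu+\eta$. So $\fg(\pm3)$ generate the Lie algebra of a long root subgroup $A\simeq\SL_3$, in which $h=\mu(x)\eta(x)$ is $\diag(x,x,x^{-2})$. Write $h=u_1u_2u_3$ as in Lemma~\ref{three}. Represent $\eta(x)$ by $\diag(\xi,\xi^{-1})$ and put
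\[
\sigma=\begin{pmatrix}q&1\\-1-q^2&-q\end{pmatrix}\in S,\qquad q=(\xi^{1/2}-\xi^{-1/2})^{-1}.
\]
Then $\sigma$ is an involution, $\langle\eta(x),\sigma\rangle$ is dense in $S$, and $\eta(x)\sigma$ is conjugate to $\eta(\xi)$.

\begin{prop}\label{propF}
The tuple $(u_1,u_2,u_3,\sigma,(h\sigma)^{-1})$ is dense in $F_4$ and rigid.
\end{prop}

\begin{proof}
The closure of the group contains $A$. It also contains $S$, which is the derived group of the closure of $\langle h,\sigma\rangle$. The Lie algebra generated by $\Lie(A)$ and $\fs$ is the sum of a subalgebra of $\Lie(G_2)$, of $\fs$, and of a space $W\otimes V_5$. Here $W$ contains the $\mu$-weight spaces $\pm1$ of $V_7$. Moreover, $W$ is stable under the short root $\SL_2$ of $G_2$ centralizing $\mu$, because this group normalizes $A$ and $S$. The zero weight space of $V_7$ is irreducible under it.

So if $W\neq V_7$, then $W$ has no weight $0$. In that case $[\fg(3),\fg(-3)]$ lies in $\Lie(G_2)^\mu\oplus\CC\eta$. A long root vector of $F_4$ would then be a short root vector of $G_2$. But the square of its adjoint action has rank one in the first case, and rank at least five in the second. Hence $W=V_7$, and the tuple is dense.

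The centralizer of $\sigma$ has dimension $14+1+21=36$. The element $h\sigma$ is conjugate to $(2\mu+\eta)(\xi)$, whose centralizer has dimension $4+1+3+4=12$; it is the Levi subgroup $A_2\tilde A_1T_1$, as the grading has depth four. Thus $\sum d(g_i)=4\cdot16+40=104=2\dim F_4$.
\end{proof}

\subsection{Construction for $E_6$, $E_7$ and $E_8$.}\label{En}
The roots of $E_8$ are the $\pm e_i\pm e_j$ and the vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. We use four commuting subgroups $\SL_3$, with the following roots up to sign:
\[
\begin{array}{ll}
A:\ e_7+e_8,\ \ \tfrac12(1,1,1,1,1,1,\pm(1,1));&B:\ e_i-e_j\quad(i,j\in\{1,2,3\});\\[2pt]
A':\ e_7-e_8,\ \ \tfrac12(1,1,1,-1,-1,-1,\pm(1,-1));\quad&D:\ e_i-e_j\quad(i,j\in\{4,5,6\}).
\end{array}
\]
The roots orthogonal to $e_7-e_8$ define the subgroup $E_7$, and those orthogonal to $A'$ define $E_6$. The complement of $\Lie(ABD)$ in $\Lie(E_6)$ is $\fm\oplus\fm^*$, where $\fm$ is a tensor product of three $3$-dimensional modules. Put
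\[
h=(1,1,1,1,1,1,0,0)(x),
\]
which is the element $\diag(x,x,x^{-2})$ of $A$.

\begin{lem}\label{four}
There are root elements $u_1,\dots,u_4\in E_6$ and a regular unipotent element $v\in B$ such that $u_1u_2u_3u_4=hv$ and $\langle u_1,\dots,u_4,B\rangle$ is dense in $E_6$.
\end{lem}

\begin{proof}
Grade $\Lie(E_6)$ by the highest root $\theta$ of $B$. The piece of degree two is the root space of $\theta$. The piece of degree one is the module $\Lambda^3\CC^6$ of the group $\SL_6$ centralizing $\SL_2(\theta)$. Write $\CC^6=U\oplus U'$ with $A=\SL(U)$ and $D=\SL(U')$. Then
\[
\Lambda^3\CC^6=\Lambda^3U\oplus\Lambda^3U'\oplus\fn,\qquad \fn=(\Lambda^2U\otimes U')\oplus(U\otimes\Lambda^2U').
\]
The first two summands are the simple root spaces of $B$. One summand of $\fn$ is a $B$-weight space of $\fm$, and the other is a $B$-weight space of $\fm^*$.

Choose bases $(a_i)$ of $U$ and $(b_i)$ of $U'$, and put
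\[
E=(a_1+b_1)\wedge(a_2+b_2)\wedge(a_3+b_3).
\]
This vector is decomposable, so $t_4=\exp(E)$ is a root element. Write $h=t_1t_2t_3$ as in Lemma~\ref{three}, and let $H_1$ be the closure of $\langle t_1,\dots,t_4\rangle$. Then $H_1\supset A$. The two components of $E$ in $\fn$ are tensors of full rank and lie in different $A$-isotypic components. Hence $\fn\subset\Lie(H_1)$, and $H_1$ and $B$ generate a dense subgroup of $E_6$.

The element $h$ has no fixed vector in $\fn$. So there is $F\in\fn$ for which $(1-h^{-1})F$ is the $\fn$-component of $E$. Put $n=\exp(F)\in H_1$. Computing in the Heisenberg group, we get
\[
n\,h\exp(E)\,n^{-1}=hv,\qquad v\in\exp(a_1\wedge a_2\wedge a_3+b_1\wedge b_2\wedge b_3)\,U_\theta .
\]
So $v$ is regular unipotent in $B$. The elements $u_i=nt_in^{-1}$ generate a dense subgroup of $nH_1n^{-1}=H_1$, and are as required.
\end{proof}

We now choose a subgroup $K$ of $G$ containing $B$, and a root element $u_5\in K$. For $E_7$ and $E_8$ we write $h=h'h''$ with $h'=(2,2,2,0,0,0,0,0)(\xi)$. In both cases $h'$ will lie in $K$, and $h''$ will centralize $K$.

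\begin{itemize}
\item For $G=E_6$ let $K=B$. By Lemma~\ref{hyp}, choose $u_5$ such that $vu_5$ has Jordan form $(x\J(2),x^{-2})$ and $\langle v,u_5\rangle$ is dense in $K$. Then $hvu_5$ is conjugate to
\[
c=(2,2,-1,1,1,1,0,0)(x)\cdot w,\qquad 1\neq w\in U_{e_1-e_2}.
\]

\item For $G=E_7$ let $K=\Spin_6\simeq\SL_4$, with roots $\pm e_i\pm e_j$ for $i,j\leq3$. In $\SL_4$ the element $h'v$ has Jordan form $(\xi^3,\xi^{-1}\J(3))$, which is not symplectic. By Lemma~\ref{hyp}, choose $u_5$ such that $h'vu_5$ has eigenvalues $\xi^{-3},\xi,\xi p,\xi p^{-1}$ and $\langle h'v,u_5\rangle$ is dense in $K$. Then $hvu_5$ is conjugate to
\[
c=(-1,-1,-1,1,1,1,0,0)(x)\cdot(e_2-e_3)^\vee(p).
\]

\item For $G=E_8$, consider in the standard module of $\Spin_{16}$ the subspace $W_6$ with weights $\pm e_1,\pm e_2,\pm e_3$ and the subspace $W_4$ with weights $\pm e_7,\pm e_8$. Let $\ell\subset W_4$ be a nonisotropic line and $K=\Spin(W_6\oplus\ell)$. The image of $h'v$ in $\SO_7$ is conjugate to the element $a$ of Lemma~\ref{seven}. Let $u_5$ be the unipotent lift of the corresponding $u$. Then $\langle h'v,u_5\rangle$ is dense in $K$, and $hvu_5$ is conjugate to one of the two elements
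\[
c_\pm=h\cdot(e_2\pm e_3)^\vee(-1),
\]
which differ by the centre of $K$.
\end{itemize}

\begin{prop}\label{propE}
For $G=E_6,E_7,E_8$, the tuple $(u_1,\dots,u_5,(hvu_5)^{-1})$ is dense in $G$ and rigid. For $E_8$ the element $hvu_5$ is conjugate to $c_-$.
\end{prop}

\begin{proof}
Let $H$ be the closure of the group generated by the tuple. It contains $K$, which is the derived group of the closure of $\langle hv,u_5\rangle$. By Lemma~\ref{four} it contains $E_6$.

For $E_7$, the roots $\pm(e_1+e_2)$ of $K$ lie in the two $27$-dimensional $E_6$-summands of $\fg$. These generate $\fg$, so $H=G$.

For $E_8$, we have $W_6\otimes\ell\subset\Lie(K)$. Under $\SL_2(e_7+e_8)\subset E_6$, the nonisotropic line $\ell$ generates $W_4$. So $\Lie(H)$ contains $W_6\otimes W_4$, and hence the root spaces of $\pm(e_1+e_2)$, $\pm(e_1+e_7)$ and $\pm(e_1+e_8)$. These six roots have different restrictions to the torus of $A'$. So they lie in the six different $27$-dimensional summands, and $H=G$.

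It remains to compute $d(c)$. We count the roots of $G$ which are trivial on the semisimple part, separating those of the form $\pm e_i\pm e_j$ from the half-integral ones:
\[
\begin{array}{c|c|c|c|c}
&\pm e_i\pm e_j&\text{half-integral}&d(c)&\sum d(g_i)\\ \hline
E_6&16&24&32+14=46&5\cdot22+46=156\\
E_7&14&16&96&5\cdot34+96=266\\
E_8,\ c_-&18&16&206&5\cdot58+206=496\\
E_8,\ c_+&18&24&198&5\cdot58+198=488
\end{array}
\]
The root systems in the first three rows are $D_5$, $A_5$ and $A_5A_1A_1$, and $14$ is the dimension of the class of $w$ in $D_5$. Since the tuple is dense, the last row contradicts Proposition~\ref{dim}(i). In the other rows the sum is $2\dim G$.
\end{proof}

\subsection{Proof of Theorem 1 (i)--(iii).}
For $G_2$ see \cite{DR06}. For the other groups, take the tuples of Propositions~\ref{propF} and~\ref{propE}. Only the last class depends on the parameter $\xi$ (on $\xi$ and $p$ for $E_7$), and it has a representative depending regularly on it. By Proposition~\ref{dim}(iii), a dense tuple exists for all parameters in a nonempty Zariski open subset of $\CC^\times$ or $(\CC^\times)^2$. Shrink this set so that the centralizer type and the eigenvalue multiplicities on $V$ are the generic ones. All these tuples are rigid. The open set contains infinitely many torsion points, and these give quasi-unipotent tuples. This proves (i) and (ii).

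Let $n=\dim V=26,27,56,248$. An irreducible $\GL_n$-rigid tuple has class dimensions with sum $2n^2-2$, that is $1350$, $1456$, $6270$ or $123006$. The $\GL_n$-class of a root element has dimension $240$, $252$, $1056$ or $22154$, and that of $\sigma$ has dimension $320$. The eigenspaces of the last entry have dimension at most $m=6,16,32,82$, so its class has dimension at least $n(n-m)$. The sums are therefore at least $1560$, $1557$, $6624$ and $151938$. This proves (iii). \qed

\subsection{Proof of Theorem 1 (iv).}
Central entries may be absorbed into another entry. So let $\g$ be a dense rigid tuple with $r$ noncentral entries. Let $d_0$ be the least dimension of a noncentral class. Then $rd_0\leq2\dim G$, and the numbers $d(g_i)-d_0$ have sum $2\dim G-rd_0$. We use the list in the Appendix. For $G_2$ we get $r\leq4$ at once. The other cases with $r>r(G)$ are as follows:
\[
\begin{array}{c|c|c|l}
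G&r&2\dim G-rd_0&\text{nonzero values of }d(g)-d_0\\ \hline
F_4&6&8&6,\ 12,\ \dots\\
E_6&7&2&10,\ \dots\\
E_7&7&28&18,\ 20,\ 30,\ \dots\\
E_8&8\text{ or }7&32\text{ or }90&34,\ 54,\ 56,\ 70,\ 78,\ 88,\ 90,\ 96,\ \dots
\end{array}
\]
Only $G=E_8$ and $r=7$ remains, with $90$ either a single term or $34+56$. We exclude it by way of the following statement on $E_7$.

\begin{prop}\label{noE7}
In the adjoint group $E_7$ there is no tuple
\[
\g=(u_1,u_2,u_3,u_4,\omega(s),\omega'(s')w)
\]
with $\fc(\g)=0$, where the $u_i$ and $w$ are root elements, $\omega$ and $\omega'$ are minuscule cocharacters, $w$ centralizes $\omega'$, and $s,s'\neq1$.
\end{prop}

We first explain how the numbers $I(g)$ in \eqref{traces} are computed. Let $g\in L$ have semisimple part $t$, and unipotent part either trivial or a root element. Choose a maximal torus containing $t$ and $Y$ for which the unipotent part lies in a root subgroup $U_\delta$. Then $I(g)$ is the sum of $(\gamma,Y)^2$ over the roots with $\gamma(t)\neq1$ and, if $g\neq t$, over the roots with $\gamma(t)=1$ and $(\gamma,\delta)=1$. Over an irreducible subsystem with Coxeter number $\kappa$, the sum of $(\gamma,Y)^2$ is $2\kappa$ times the norm of the projection of $Y$. For $E_8,E_7,E_6,D_6,D_5,A_5$ one has $\kappa=30,18,12,10,8,6$.

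Put $N=(Y,Y)$. In the following table $\tau$ has infinite order, $w$ centralizes the preceding cocharacter, $m=(Y,\alpha)$ and $n=(Y,\omega)$.
\begin{equation}\label{tab}
\begin{array}{c|c}
E_8&I(g)\\ \hline
u&12N\\
2A_1&20N\\
\alpha^\vee(\tau)&24N+18m^2\\
\alpha^\vee(\tau)w&32N+14m^2
\end{array}
\qquad\qquad
\begin{array}{c|c}
E_7&I(g)\\ \hline
u&8N\\
\alpha^\vee(\tau)&16N+10m^2\\
\omega(s)&12N+16n^2\\
\omega(s)w&18N+12n^2
\end{array}
\end{equation}
The entry for $2A_1$ is obtained separately. For $g\in U_{e_1+e_2}U_{e_1-e_2}$ we may take $Y$ orthogonal to $e_1$ and $e_2$. The weights of $Y$ on $(g-1)\fg$ are those on $\fg(1)\oplus\fg(2)\oplus\fg(2)$, for the grading by $2e_1$, and they give $16N+2N+2N$. The right hand side of the first equation in \eqref{traces} is $120N$ for $E_8$ and $72N$ for $E_7$.

\begin{proof}[Proof of Proposition~\ref{noE7}]
Such a tuple is rigid, since $4\cdot34+54+76=266$. By Proposition~\ref{dim}(iii) we may assume that $s'$ lies outside $k=\overline{\QQ(s)}$. Apply Lemma~\ref{move}. One of the first two entries is then a root element, and after one more braid move it is the first. So we are in case (a) or (c) of Proposition~\ref{merge}. Put $n=(Y,\omega)$ and $n'=(Y,\omega')$. We have
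\[
N\in\{\tfrac32,2,\tfrac72,4,6,\tfrac{15}2,12\},\qquad n,n'\in N+\ZZ,\qquad n'\neq0 .
\]

In case (a), equation \eqref{traces} becomes
\[
10(N-m^2)=4(2n)^2+3(2n')^2 .
\]
Since $3$ is not a square modulo $5$, the integer $2n'$ is divisible by $5$. As $m\neq0$, we get $N\geq17/2$, so $N=12$. Then $n'$ is an integer, so $|n'|\geq5$ and the right hand side is too large.

In case (c), the roots centralizing $z$ form a system $D_5$. Let $N_0$ be the norm of the projection $Y_0$ of $Y$ to its span. Then $N_0<N$ and $I(z)=36N-16N_0$, so \eqref{traces} becomes
\[
8N_0=3N+6n'^2 .
\]
Since $Y_0$ is a weight of $D_5$, the number $N_0$ lies in $\ZZ$ or in $\frac54+2\ZZ$. The solutions are those in the first two rows below. For each of them we bound the terms of the second equation in \eqref{traces}.
\[
\begin{array}{c|c|c|c|c}
N&7/2&6&15/2&12\\
(|n'|,N_0)&(\frac32,3)&(1,3),\ (2,\frac{21}4)&(\frac12,3)&(1,\frac{21}4),\ (3,\frac{45}4)\\[2pt] \hline
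\text{type of }L&A_6&A_5A_1&A_4A_2&A_3A_2A_1\\
d_L(z)\leq&32&24&16&16\\
d_L(u)\leq&12&10&8&6\\
d_L(\omega'(s')w)\leq&22&20&20&16\\ \hline
\sum d_L(g)\leq&90&74&60&50\\
2(\dim L-1)&96&76&64&52
\end{array}
\]
Here $d_L(z)$ is the number of roots of $L$ minus the number of roots of $D_5$ orthogonal to $Y_0$. Up to order and signs, $Y_0$ is $(1,1,1,0,0)$, $\frac12(3,3,1,1,1)$, $\frac12(5,3,3,1,1)$ or $\frac12(3,3,3,3,3)$. These are orthogonal to $10$, $8$, $4$ and $20$ roots.

The element $\omega'(s')$ has at most two eigenvalues in each simple factor of $L$, and $w$ is a transvection in one eigenspace. This gives the bounds for $\omega'(s')w$ in the last two columns. In the first two columns, the $56$-dimensional module has $Y$-weight spaces of dimensions $7,21,21,7$ and $6,12,20,12,6$. So the given values of $n'$ force the multiplicities $(6,1)$ in $\SL_7$ and $(5,1)$ in $\SL_6$. The bounds are then $12+10$ and $10+8+2$.

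In every column the sum is too small, which is a contradiction.
\end{proof}

\begin{prop}
There is no dense rigid tuple in $E_8$ with seven nontrivial entries.
\end{prop}

\begin{proof}
After reordering, the first five entries are root elements and $(d(g_6),d(g_7))$ is $(92,114)$ or $(58,148)$. Let $\beta$ be a root. Put $w=1$ in the first case, and in the second let $w$ be a root element centralizing $\SL_2(\beta)$.

Let $R$ be the unipotent radical of the parabolic subgroup defined by $\beta^\vee$. For $y\neq\pm1$ the coset $\beta^\vee(y)wR$ lies in the class of $\beta^\vee(y)w$. For $y=-1$ it contains $\beta^\vee(-1)wU_\beta$. For $y=1$ it meets the induced unipotent class, which has the same dimension $114$ or $148$ by \cite{LS}. By the Appendix, $g_7$ therefore lies in the closure of the union of the classes of the $\beta^\vee(y)w$. By Proposition~\ref{dim}(iii) we may assume that $g_7=\beta^\vee(y)w$ with $y\notin k=\overline\QQ$.

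Apply Lemma~\ref{move} and Proposition~\ref{merge}. Now $N\in\{2,4,6,8,12,14,20,30\}$. The merged tuple $\g'$ has two entries whose semisimple parts are nontrivial, namely $\alpha^\vee(\tau)$ and $\beta^\vee(y)$. The numbers $(Y,\alpha)$ and $(Y,\beta)$ are nonzero integers.

Suppose that $\g'$ still has an entry of class $2A_1$. Then it has three root elements, and \eqref{traces} and \eqref{tab} give $8N=9\bigl((Y,\alpha)^2+(Y,\beta)^2\bigr)$. This is impossible, as $9$ does not divide $N$.

Otherwise $\g'$ has four root elements, and exactly one of the other two entries has a nontrivial unipotent part, which is a root element. Let $m'$ be the integer belonging to that entry, and $m$ the other one. Then
\[
8N=9m^2+7m'^2 ,
\]
whose only solutions are $(N,|m|,|m'|)=(8,2,2)$ and $(2,1,1)$.

In the first solution the involution $Y(-1)$ centralizes $\g'$ and $\SL_2(\alpha)$. It then centralizes $\g$, which contradicts density. In the second solution $Y$ is a root, so $L$ has type $E_7T_1$, and $\alpha^\vee$ and $\beta^\vee$ project to minuscule cocharacters of $L/Z(L)$. Since $\fc(\g')=\CC Y$, the image of $\g'$ in $L/Z(L)$ has finite centralizer. After reordering, this contradicts Proposition~\ref{noE7}.
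\end{proof}

This completes the proof of Theorem~1.

\begin{rem}
\begin{enumerate}
\item By Proposition~\ref{dim} the $\HHH_G$ are cohomologically rigid. Independently of \cite{Fa}, the theorem of Klevdal and Patrikis \cite{KP} therefore shows that their monodromy is conjugate into $G(\mathcal O)$, for the ring of integers $\mathcal O$ of a number field.
\item For $G_2$, the motivic origin in \cite{DR06} comes from an explicit sequence of middle convolutions and tensor products. We have not found such a sequence for the other $\HHH_G$. Nor do we classify the rigid local systems with $r(G)$ or fewer singular points.
\end{enumerate}
\end{rem}

\section{Appendix: Conjugacy classes of small dimension}

If $g=tw$ is the Jordan decomposition, then $d(g)$ is $d(t)$ plus the dimension of the class of $w$ in the centralizer of $t$. The types of these centralizers are the proper subdiagrams of the extended Dynkin diagram. The dimensions of unipotent classes are given in \cite[Ch.~6, Ch.~8]{CM}. The smallest dimensions of noncentral classes are as follows:
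\[
G_2:\ 6;\qquad F_4:\ 16,\ 22,\ 28;\qquad E_6:\ 22,\ 32;\qquad E_7:\ 34,\ 52,\ 54,\ 64 .
\]
In $E_8$, the nontrivial semisimple classes of dimension less than $156$ have centralizers $E_7A_1$, $E_7T_1$ and $D_8$. The following table lists all nontrivial classes of dimension less than $154$. In it $y\neq\pm1$, the element $u_\beta\in U_\beta$ is nontrivial, and $w$ is a root element centralizing $\SL_2(\beta)$.
\[
\begin{array}{c|c|l}
d(g)&\text{unipotent class}&\text{other classes}\\ \hline
58&A_1&\\
92&2A_1&\\
112&3A_1&\beta^\vee(-1)\\
114&A_2&\beta^\vee(y),\quad\beta^\vee(-1)u_\beta\\
128&4A_1&\text{the involution with centralizer }D_8\\
136&A_2+A_1&\\
146&A_2+2A_1&\beta^\vee(-1)w\\
148&A_3&\beta^\vee(y)w,\quad\beta^\vee(-1)u_\beta w
\end{array}
\]

\end{document}
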